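\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Reg}{Reg}

\begin{document}
\title{Quasi-periodic dimers without a liquid phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The surface tension $\sigma$ of a dimer model with doubly periodic weights, or of one built from an M-curve, solves the Monge--Amp\`ere equation $\det D^2\sigma=\pi^2$ away from finitely many slopes. We ask whether this persists for general quasi-periodic weights on the hexagonal lattice, with no restriction on the coupling. The answer depends on the arithmetic of the frequency. For a residual set of frequencies the equation holds at almost every slope. But if the number of frequencies is large, there is also a dense set of frequencies at which it fails at almost every slope, for almost every real analytic weight. In that case $\sigma$ is twice continuously differentiable, with $\det D^2\sigma>\pi^2$, on an open set of full measure. These slopes are neither liquid nor gaseous in the thermodynamic sense, and no Harnack data describe them.
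\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The limit shapes of a dimer model minimize the integral of a convex function $\sigma$ of the slope, the surface tension \cite{CKP}. For doubly periodic weights it was shown in \cite{KOS,KO} that $\sigma$ is the Legendre dual of the Ronkin function of a Harnack curve. As a consequence an interior slope is of one of two kinds. At the finitely many gaseous slopes $\sigma$ has a conical singularity. All other slopes are liquid, and there
\begin{equation}\label{MA}
\det D^2\sigma=\pi^2,
\end{equation}
whatever the weights are. This identity underlies the complex Burgers equation for limit shapes \cite{KO2} and their regularity theory \cite{ADPZ}.

Fock's weights \cite{Fock,BCdT} take the theory beyond the periodic case. They are given by theta functions of an M-curve and are quasi-periodic. Building on \cite{Kr}, Bobenko, Bobenko and Suris \cite{BBS} expressed the corresponding surface tension through two Abelian integrals on the curve. Limit shapes for these weights were found in \cite{BB,BdT}. Equation \eqref{MA} again holds off finitely many points. In fact it is equivalent to the local existence of the complex structure in which the two Abelian integrals are holomorphic.

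Fock's weights are very special among quasi-periodic ones. However, every quasi-periodic weight is a local limit of periodic weights, and each of those has a Harnack curve. One may therefore hope that the description by M-curves, of infinite genus if necessary, covers all sufficiently regular quasi-periodic dimer models. In this paper we test this hope on \eqref{MA}, which any such description has to satisfy on its liquid slopes.

We work on the hexagonal lattice, whose Newton polygon is a triangle $\Delta$. Up to gauge, the logarithms of quasi-periodic weights have the form
\begin{equation}\label{weights}
\xi(z)=f(\omega+Az),\qquad z\in\bbZ^2 .
\end{equation}
Here $f:\bbT^d\to\bbR^2$ is continuous, $\omega\in\bbT^d=\bbR^d/\bbZ^d$ is the \emph{phase}, and the $d\times2$ matrix $A$, taken modulo integers, is the \emph{frequency}. We call $A$ \emph{minimal} if $A\bbZ^2$ is dense in $\bbT^d$. The surface tension $\sigma_A$ then does not depend on $\omega$. Like any convex function it has a Hessian at almost every point.

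\begin{theorem}\label{th generic}
Let $d\ge1$, and let $f$ be a continuous function, or a random continuous function with an arbitrary law. There is a residual set of minimal frequencies $A$ for which, almost surely, $\det D^2\sigma_A=\pi^2$ almost everywhere in $\Delta$.
\end{theorem}

Our main result says that at other frequencies the same $f$ behaves in the opposite way. To speak of almost every weight we take
\begin{equation}\label{gauss}
f(\omega)=f_0(\omega)+\sum_{n\in\bbZ^d}c_n\big(a_n\cos 2\pi n\cdot\omega+b_n\sin2\pi n\cdot\omega\big).
\end{equation}
Here $f_0\in C^1$ is fixed, $c_n>0$, $\sum|n|c_n<\infty$, and $a_n,b_n$ are independent standard Gaussian vectors in $\bbR^2$.

\begin{theorem}\label{th main}
For every $r\ge2$ there is $d_0$ with the following property. Let $d\ge d_0$ and let $f$ be given by \eqref{gauss}. There is a dense set of minimal frequencies $A$ for which, almost surely, $\Delta$ contains an open set of full measure on which $\sigma_A$ is of class $C^r$ and
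\[
\det D^2\sigma_A>\pi^2 .
\]
\end{theorem}

For $f_0=0$ and $c_n=e^{-|n|}$ the function $f$ is real analytic, and its law charges every analytic neighbourhood of every trigonometric polynomial. So one and the same frequency serves for arbitrarily strong coupling and for arbitrarily small perturbations of the uniform model. In Theorem~\ref{th main}, there is no open set on which $\sigma_A$ differs by an affine function from the surface tension of a periodic model or of Harnack data in the sense of \cite{BBS}.

The frequencies we construct are of Liouville type, and $d_0$ is far from optimal: the proof gives $43200$ for $r=2$. We do not settle the case of Diophantine frequencies, and we do not determine the scaling limit of the height fluctuations.

The mechanism is as follows. For rational $A$ the weights are periodic. A small change of $A$ makes some of the phases drift, and this averages the surface tension over them (Section~\ref{sec slow}). Two such averages, in different lattice directions, smear the conical singularities into a continuous positive excess in \eqref{MA} (Sections~\ref{sec smooth} and~\ref{sec excess}). At any finite drift rate the excess is again concentrated at rational slopes, on a finer grid. So the averaging has to be repeated at infinitely many scales (Section~\ref{sec construction}). The main difficulty is that the same finitely many phases must be reused, although the dependence of $\sigma$ on them is rough and cannot be controlled. It is overcome by a smoothing estimate which uses only finitely many of the random coefficients in \eqref{gauss}.

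Several ideas are borrowed. Approximation by rational frequencies goes back to Anosov and Katok \cite{AK}, and interlacing their scales to Yoccoz \cite{Yo}, see also \cite{Fa}. Lamination is a standard tool of homogenization \cite{Mi}. Smoothing by an average with generic parameters is in the spirit of \cite{GLPS,PS}. The category argument in Section~\ref{sec generic} follows Simon \cite{Si}. The existence of the surface tension is proved as in \cite{CKP}; see \cite{KMT,LT} for other inhomogeneous or general height models.

\section{Dimer models with quasi-periodic weights}

\textbf{Height function.} Dimer configurations of the hexagonal lattice correspond to \emph{height functions} $h:\bbZ^2\to\bbZ$, modulo constants, whose increments along $e_1$, $e_2$ and $e_1+e_2$ lie in $\{0,1\}$. Their possible slopes form the closure of
\[
\Delta=\{s\in\bbR^2: s_1>0,\ s_2>0,\ s_1+s_2<1\}.
\]
The integer part of a Lipschitz function with gradient in $\overline\Delta$ is a height function. A gauge transformation makes the weights of one of the three types of edges equal to $1$. The Boltzmann weight of $h$ is then $\exp\sum_z\xi(z)\cdot\nabla h(z)$, where $\nabla h(z)$ is the pair of increments along $e_1,e_2$. Adding a constant $x\in\bbR^2$ to $\xi$ applies a magnetic field.

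Let $B$ be a box of side $n$. We write $Z_B(\xi)$ for the partition function with free boundary conditions. For an affine function $\ell$ with slope $s\in\Delta$, we write $Z_B(\xi;\ell)$ for the one with $h=\lfloor\ell\rfloor$ on $\partial B$. When a box is divided into smaller boxes, $\log Z_B(\xi)$ is subadditive and $\log Z_B(\xi;\ell)$ is superadditive.

An integer function on a subset of $\bbZ^2$ extends to a height function if $h(z+v)-h(z)\le\max(v_1,v_2,0)$ whenever both sides are defined. This gives the usual \emph{extension property}: if $s$ is at distance $\kappa$ from $\partial\Delta$, a height function on $B$ with $|h-\ell|\le m$ on $\partial B$ extends to the box enlarged by $C(m+1)/\kappa$, with boundary values $\lfloor\ell\rfloor$.

\medskip
\textbf{Surface tension.}
\begin{proposition}\label{prop exist}
For the weights \eqref{weights} there is a bounded convex function $\sigma=\sigma_A(\cdot\,;\omega)$ on $\Delta$, with Legendre transform $\rho$, such that
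\[
n^{-2}\log Z_B(\xi+x)\to\rho(x),\qquad n^{-2}\log Z_B(\xi;\ell)\to-\sigma(s).
\]
The convergence is uniform in $\omega$, in the position of $B$ and in the constant term of $\ell$, and locally uniform in $x\in\bbR^2$ and $s\in\Delta$.
\end{proposition}

\begin{proof}
The weights are almost periodic: for every $\eps$ there is $R$ such that every box of side $n+R$ contains a copy, up to $\eps$, of the weights of any given box of side $n$. Together with subadditivity this gives the first limit. Together with superadditivity and the extension property it gives the second limit, which we call $\lambda(s)$. Uniformity in $\omega$ and $x$ follows from equicontinuity, and in $s$ from the extension property. The function $\lambda$ is concave, as one sees by fixing $h$ on a grid to follow a function whose slope alternates between two values on wide strips. Clearly $\rho(x)\ge\sup_s(x\cdot s+\lambda(s))$, and it remains to prove the opposite inequality.

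Let $W(s,\eta)$ be the upper exponential growth rate of the total weight of those $h$ which stay within $\eta n$ of an affine function of slope $s\in\overline\Delta$. Put $s^0=(\frac13,\frac13)$ and $g(z)=\lfloor s^0\cdot z\rfloor$. For an integer $M=1/\kappa$ and $0\le m<M$ define
\[
h_m=h+\lfloor(g-h+m)/M\rfloor .
\]
Each increment of $h_m$ equals that of $h$ or that of $g$, so $h_m$ is a height function. It stays within $\eta n+2$ of an affine function of slope $s^\kappa=(1-\kappa)s+\kappa s^0$. Each increment of $h$ is altered for at most one $m$, so for some $m$ only $O(\kappa n^2)$ are altered. Counting preimages and using the extension property, we get
\begin{equation}\label{soft}
W(s,\eta)\le\lambda(s^\kappa)+O(\kappa\log(1/\kappa)+\eta/\kappa).
\end{equation}

By Rademacher's theorem and the compactness of the set of Lipschitz functions, there is a finite set of integers $K$ with the following property. For every height function on a large box, one of the subdivisions into $K^2$ equal boxes has at most $\eta K^2$ boxes on which $h$ is not within $\eta$ times the side of an affine function. Choose the slopes from a finite $\eta$-net. Then the number of cases is bounded, and $\rho(x)\le\sup_s(x\cdot s+W(s,3\eta))+O(\eta)$. Now use \eqref{soft}, and let $\eta\to0$ and then $\kappa\to0$.
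\end{proof}

The definition gives at once
\begin{equation}\label{basic}
\sup_\Delta|\sigma_\xi-\sigma_{\xi'}|\le 2\sup_z|\xi(z)-\xi'(z)|,\qquad \sigma_{\xi+x}(s)=\sigma_\xi(s)-x\cdot s .
\end{equation}
Moreover $\sigma_A(\cdot\,;\omega)$ is invariant under shifts of $\omega$ by the closure of $A\bbZ^2$.

From now on, convergence of convex functions on $\Delta$ means locally uniform convergence of a uniformly bounded sequence. For functions depending on a phase it is understood to be uniform in the phase.

\begin{rem}
The Hessian of $n^{-2}\log Z_B(\xi+x)$ is the covariance matrix of $n^{-1}\sum_B\nabla h$. As a distribution in $x$ it converges to $D^2\rho$. Thus \eqref{MA} says that the limiting covariance has the universal determinant $\pi^{-2}$. In Theorem~\ref{th main} the determinant is positive but smaller, at the fields dual to almost every slope.
\end{rem}

\section{Periodic weights and Harnack curves}

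Let $\xi$ have periods $q_1e_1$ and $q_2e_2$, and put $\Gamma=q_1^{-1}\bbZ\times q_2^{-1}\bbZ$. The partition function on a torus is squeezed between the two of Proposition~\ref{prop exist}. Hence $\rho$ is the Ronkin function of the spectral curve, normalized per site. We use the following facts from \cite{KOS,KO,MR}.

\begin{itemize}
\item[(P1)] $\rho$ is of class $C^1$. Wherever $\nabla\rho\notin\Gamma$, it is real analytic and $\det D^2\rho=\pi^{-2}$.
\item[(P2)] For $p\in\Gamma$ the set $O_p=\{\nabla\rho=p\}$ is convex, and its boundary contains no segment. Its interior is empty or is a component of the complement of the amoeba. For $p\in\Gamma\cap\Delta$ the set $O_p$ is compact and nonempty, and it has interior points if the spectral curve is nonsingular.
\item[(P3)] Let $q_1=q_2=q$. The weights $\xi\in\bbR^{2q^2}$ with a singular spectral curve lie in a countable union of submanifolds of codimension at least $2$.
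\end{itemize}

Property (P3) is a dimension count. By \cite[Theorems 1 and 2]{KO}, the gauge class of the weights is determined, up to finitely many choices, by the curve and one point on each compact oval. This correspondence is semialgebraic, and both sides depend on $q^2+1$ parameters. A singular Harnack curve has an oval contracted to a point. This removes one parameter of the curve and one of the divisor.

The graph of $\nabla\rho$ is closed in the variables $(\xi,x)$, and the complement of the amoeba is open in them. So (P2) implies:
\begin{itemize}
\item[(P4)] For $p\in\Gamma\cap\Delta$ the endpoints of the projection of $O_p$ to the first axis depend continuously on $\xi$. The endpoints $y^-\le y^+$ of the interval $\{y:\partial_2\rho(x,y)=p_2\}$ depend continuously on $\xi$ and $x\in\bbR$.
\end{itemize}

\medskip
\textbf{Partial Legendre transforms.} For a bounded convex function $\sigma$ on $\Delta$ and $(x,t)\in\bbR\times(0,1)$ put
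\[
L_1\sigma(x,t)=\sup_{s_1}\big(xs_1-\sigma(s_1,t)\big),\qquad
L_2\sigma(x,t)=\sup_{s_2}\big(xs_2-\sigma(t,s_2)\big).
\]
These functions are convex in $x$ and concave in $t$. Convergence of $\sigma$ is equivalent to locally uniform convergence of $L_i\sigma$. Indeed, shrinking the interval in the supremum by a factor $1-\kappa$ changes it by $O(\kappa)$. Define the \emph{excess}
\[
\cE u=-(\pi^2u_{xx}+u_{tt}).
\]
If $\sigma$ is $C^2$ and $\partial_i^2\sigma>0$, then at corresponding points
\begin{equation}\label{excess}
\cE L_i\sigma=\frac{\det D^2\sigma-\pi^2}{\partial_i^2\sigma}.
\end{equation}
We call $u$ harmonic if $\cE u=0$. By (P1), for periodic weights $L_1\sigma$ is harmonic with $u_{xx}>0$ off the lines $t\in q_2^{-1}\bbZ$, and symmetrically for $L_2\sigma$.

For a closed square $S\subset\Delta$ put
\[
\Phi_S(\sigma)=\int_S G(D^2\sigma)\,ds,\qquad G(M)=\min(\sqrt{\det M},2\pi).
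\]

\begin{lemma}\label{lem adm}
The functional $\Phi_S$ is upper semicontinuous. If $\sigma$ is a limit of surface tensions of periodic weights, then $\det D^2\sigma\ge\pi^2$ almost everywhere, $\sigma$ is strictly convex, and $\cE L_i\sigma\ge0$ as distributions.
\end{lemma}

\begin{proof}
The function $G$ is concave and nondecreasing on nonnegative matrices. For the mollifications $\sigma_\eps$ Jensen's inequality gives $\Phi_S(\sigma)\le\Phi_S(\sigma_\eps)+C\eps$. The right side is continuous in $\sigma$ and tends to $\Phi_S(\sigma)$. This proves semicontinuity.

Periodic weights have $\Phi_S=\pi|S|$, so a limit has $\Phi_S\ge\pi|S|$ for all $S$. Strict convexity follows by Alexandrov's theorem: in dimension two, a convex function whose Monge--Amp\`ere measure dominates a positive multiple of Lebesgue measure is strictly convex (see \cite{Fi}).

For periodic weights $\cE L_i\sigma$ is a measure carried by finitely many lines $t=\mathrm{const}$. The measure $u_{xx}$ does not charge such lines, and $u_{tt}\le0$. So the excess is nonnegative, and this passes to limits.
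\end{proof}

We call such limits \emph{admissible}. For admissible $\sigma$ the derivative $\partial_xL_i\sigma$ exists and depends continuously on $(\sigma,x,t)$. We call it the \emph{local slope}.

\section{Slowly varying phases}\label{sec slow}

Let $\sigma(\cdot\,;\omega)$ be a continuous family of bounded convex functions, parametrized by a torus. Its \emph{lamination} $\Lambda_i\sigma$ in direction $i$ is the convex function defined by
\begin{equation}\label{lam}
L_i(\Lambda_i\sigma)=\int L_i\sigma(\cdot\,;\omega)\,d\omega .
\end{equation}
Lamination preserves convergence and does not increase distances in the supremum norm. It commutes with adding a linear function that does not depend on $\omega$.

\begin{lemma}\label{lem slow}
Let $\bbT'\subset\bbT^d$ be the subtorus given by a set of coordinates.
\begin{itemize}
\item[(a)] Suppose that the closure of $A\bbZ^2$ contains $\bbT'$. If $E\to0$ and the columns of $E$ are tangent to $\bbT'$, then $\sigma_{A+E}\to\sigma_A$.
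\item[(b)] Let $A$ be rational, and let $\gamma$ be tangent to $\bbT'$ with rationally independent coordinates there. Let $A^\eps$ be obtained by adding $\eps\gamma$ to the $i$-th column of $A$. Then $\sigma_{A^\eps}\to\Lambda_i\sigma_A$ as $\eps\to0$, where the lamination is over $\bbT'$.
\end{itemize}
\end{lemma}

\begin{proof}
Divide a box of side $N$ into boxes of side $n$. On the box with corner $z_0$, the weights with frequency $A+E$ are close to the weights with frequency $A$ and phase $\omega+Ez_0$, once $n|E|$ is small. We let $N\to\infty$, then $E\to0$, then $n\to\infty$.

(a) All these phases have the same surface tension. Superadditivity bounds $\sigma_{A+E}$ from above. Subadditivity bounds its Legendre transform from above, and hence $\sigma_{A+E}$ from below.

(b) Let $i=1$. The phase now depends only on the column of boxes, and it equidistributes along $\bbT'$ up to an error tending to zero with $\eps$. Fix $s\in\Delta$. Put $u=L_1\sigma_A$, and choose $x$ so that the local slope $t(\omega)=u_x(x,s_2;\omega)$ has mean $s_1$. Then
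\[
\Lambda_1\sigma_A(s)=xs_1-\int u(x,s_2;\omega)\,d\omega=\int\sigma_A(t(\omega),s_2;\omega)\,d\omega .
\]

For the upper bound on $\sigma_{A^\eps}(s)$, replace $t$ by $(1-\kappa)t+\kappa s_1$, which keeps the slopes inside $\Delta$ at a cost $O(\kappa)$. Let $g(z_1)$ be piecewise linear with these slopes on the corresponding columns. Fix $h=\lfloor g(z_1)+s_2z_2\rfloor$ on the boundaries of the small boxes. Proposition~\ref{prop exist} and the extension property give $\sigma_{A^\eps}(s)\le\Lambda_1\sigma_A(s)+O(\kappa)+o(1)$.

For the lower bound, choose a bounded function $y(\omega)$ such that $-y$ is a supergradient of $u(x,\cdot\,;\omega)$ at $s_2$. Then $\rho(x,y;\omega)=u(x,s_2;\omega)+ys_2$. Add to the weights the field $(x,y)$, with $y$ evaluated at the phase of the column. Since $y$ depends only on $z_1$, the added energy telescopes. On height functions with boundary slope $s$ it equals $N^2(xs_1+\bar ys_2)+O(N)$, where $\bar y$ is the mean of $y$ over the columns. Bounding the new partition function by the product of the free ones on the small boxes, we obtain
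\[
-\sigma_{A^\eps}(s)+xs_1\le\int u(x,s_2;\omega)\,d\omega+o(1).
\]
All estimates are uniform in the phase and locally uniform in $s$.
\end{proof}

For all but countably many $\eps$ the closure of $A^\eps\bbZ^2$ contains $\bbT'$. So (a) applies at $A^\eps$, and $\Lambda_i\sigma_A$ is a limit of surface tensions with rational frequencies. By iteration, all laminations that occur below are admissible. By (a), so is $\sigma_A$ for minimal $A$.

\section{Generic frequencies}\label{sec generic}

\begin{proof}[Proof of Theorem~\ref{th generic}]
The minimal frequencies form a dense $G_\delta$ set. By Lemmas~\ref{lem adm} and~\ref{lem slow}(a), the function $A\mapsto\bbE\,\Phi_S(\sigma_A)$ is upper semicontinuous on this set and is at least $\pi|S|$. We show that equality holds on a dense subset. Then it holds on a residual subset, simultaneously for all squares with rational vertices, and the theorem follows.

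Let the first column of $A$ be rational with denominator $q$, and let the second generate a dense subgroup of $\bbT^d$. Such frequencies are minimal and dense. Approximate the second column by rational vectors. The functions $L_2\sigma$ of the approximants are harmonic off the lines $t\in q^{-1}\bbZ$, and hence so is $u=L_2\sigma_A$. On each strip $u_{xx}$ is harmonic, nonnegative and not identically zero. It is therefore positive. By \eqref{excess}, $\sigma_A$ satisfies \eqref{MA} off the lines $s_1\in q^{-1}\bbZ$.
\end{proof}

\section{Smoothing by lamination}\label{sec smooth}

From now on $f$ is given by \eqref{gauss}, and
\[
j=r+2,\qquad k=j(j+1)+1,\qquad H=5(k+3),\qquad d_0=3H^2 .
\]
We split the phase into three blocks, $\omega=(\omega_0,\omega_1,\omega_2)$, and split the rows of $A$ accordingly. To ease notation, let each block have dimension $D\ge H^2$. If $3\nmid d$, blocks whose dimensions differ by one work in the same way. We write $\Lambda_i^b$ for lamination in direction $i$ over $\omega_b$.

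\subsection{An oscillatory integral}

Fix an integer $Q\ge1$. Let $X(\theta)=\sum_{l=1}^DX_l(\theta_l)$ on $\bbT^D$, where $X_l$ is a linear combination of $\cos2\pi hQ\theta_l$ and $\sin2\pi hQ\theta_l$, $1\le h\le H$. Assume that the $2HD$ coefficients are independent, centered and nondegenerate Gaussian variables.

\begin{lemma}\label{lem osc}
Let $V$ be a product of at most $3D$ compact intervals and circles. Let $\psi(\theta,v)$ be a deterministic complex function on $\bbT^D\times V$, bounded by $1$ and $L$-Lipschitz in $v$. Then
\[
\bbE\sup_{v\in V}\Big|\int e^{i\zeta X(\theta)}\psi(\theta,v)\,d\theta\Big|\le C(1+|\zeta|)^{-k-3},\qquad\zeta\in\bbR,
\]
where $C$ depends only on $L$, $V$ and the law of $X$.
\end{lemma}

\begin{proof}
Let $a\in\bbR^{2H}$ be the coefficient vector of $X_l$. If $a\ne0$, the first $2H$ derivatives of $X_l$ have no common zero, by the Vandermonde determinant. Van der Corput's lemma \cite[Ch.~VIII]{St} gives $|\int e^{i\zeta X_l}|\le C(|\zeta||a|)^{-1/(2H)}$. With $p=H^2$ we get $\bbE|\int e^{i\zeta X_l}|^{2p}\le C|\zeta|^{-H}$, because $\bbE|a|^{-H}<\infty$.

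Call the integral in the statement $I(v)$, and expand $\bbE|I(v)|^{2p}$ as a multiple integral. The characteristic function of a centered Gaussian variable is positive. So replacing $\psi$ by $1$ can only increase the result, and
\[
\bbE|I(v)|^{2p}\le\prod_l\bbE\Big|\int e^{i\zeta X_l}\Big|^{2p}\le C|\zeta|^{-HD}.
\]
If $I_*=\sup|I|$, then $|I|\ge I_*/2$ on a set of measure at least $cI_*^{3D}$. Hence $\bbE I_*^{2p+3D}\le C|\zeta|^{-HD}$. Finally, $HD/(2H^2+3D)\ge H/5=k+3$.
\end{proof}

\subsection{Smoothness in one variable}

For a family $F(s;\omega_0,\omega_1,\omega_2)$ we use the notation
\begin{equation}\label{notation}
F^1=\Lambda_1^1F,\qquad u=L_1F^1,\qquad F^2=\Lambda_2^2F^1,\qquad w=L_2F^2 .
\end{equation}
We write $u=u(x,s_2)$ and $w=w(y,s_1)$. For a sequence of constants $\Theta=(\Theta_m)$, we call $F$ \emph{$\Theta$-smooth} if the following holds for all $m$ and all phases. On $[-m,m]\times[\frac1m,1-\frac1m]$, the derivatives $\partial_x^lu$ and $\partial_y^lw$ with $l\le k+1$ exist and are bounded by $\Theta_m$.

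Call $A$ \emph{dyadic} if its entries are dyadic rationals. Fix such an $A$, with common denominator $q$, and put
\[
\bar\sigma=\Lambda_2^0\sigma_A,\qquad \tau=\bar\sigma^2=\Lambda_2^2\Lambda_1^1\Lambda_2^0\sigma_A .
\]
Thus $\bar\sigma$ depends on $(\omega_1,\omega_2)$, and $\tau$ depends on no phase.

\begin{proposition}\label{prop tight}
For every $\eps>0$ there is $\Theta$ such that each of the following families is $\Theta$-smooth with probability at least $1-\eps$: the family $\bar\sigma$, and every $\sigma_{A'}$ such that $A'$ agrees with $A$ in blocks $1$ and $2$.
\end{proposition}

\begin{proof}
Let $X(\omega_1)$ be the part of the first component of $f-f_0$ formed by the harmonics $hq$, $1\le h\le H$, of the single coordinates of $\omega_1$. Define $X'(\omega_2)$ in the same way from the second component. These terms are constant along $\omega+A'z$, so they act as a magnetic field. By \eqref{basic}, each of the families has the form
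\begin{equation}\label{split}
F=F^\circ-X(\omega_1)s_1-X'(\omega_2)s_2 ,
\end{equation}
where $F^\circ$ is independent of $X$ and $X'$. The supremum of $|F^\circ|$ and its Lipschitz constant in the phases are controlled by the $C^1$ norm of the remaining part of $f$, uniformly in $A'$. We condition on that part. Then
\[
u(x,t)=X'(\omega_2)\,t+\int L_1F^\circ\big(x+X(\omega_1),t\big)\,d\omega_1 .
\]

On the event $\sup|X|\le T$ we may multiply $L_1F^\circ$ by a cutoff in its first variable, equal to $1$ on $[-m-T,m+T]$, without changing $u$ for $|x|\le m$. The Fourier transform in $x$ of the last integral then has the form in Lemma~\ref{lem osc}, with $v=(t,\omega_0,\omega_2)$ and with constants independent of $\zeta$. Multiply the estimate by $(1+|\zeta|)^{k+1}$, integrate, and apply Markov's inequality. This bounds $\partial_x^lu$ with probability as close to $1$ as we wish.

For $w$ we condition on $X$ as well, and repeat the argument with $X'$ and the family $\Lambda_1^1(F^\circ-Xs_1)$. A union bound over $m$ completes the proof.
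\end{proof}

In particular $\bar\sigma$ is almost surely $\Theta$-smooth for some $\Theta$, which we assume from now on.

\subsection{Smoothness in both variables}

Take $F=\bar\sigma$ in \eqref{notation}. For a point $(y,s_1)$ and a closed rectangle $P=I\times J\subset\Delta$ with $s_1$ in the interior of $I$, consider the following conditions.
\begin{itemize}
\item[(R1)] For all $\omega_2$, we have $u_{xx}(x,t)>0$ whenever $(u_x(x,t),t)\in P$.
\item[(R2)] For all $\omega_2$, the maximizer of $t\mapsto yt-\bar\sigma^1(s_1,t;\omega_2)$ lies in the interior of $J$.
\end{itemize}

\begin{lemma}\label{lem mixed}
Assume {\rm(R1)} and {\rm(R2)}. Let $F_n\to\bar\sigma$ be $\Theta$-smooth families. For large $n$ the functions $w_n$ are bounded in $C^{r+1}$ on a fixed neighbourhood of $(y,s_1)$, uniformly in $\omega_0$. Consequently $w_n\to w$ in $C^r$ there.
\end{lemma}

\begin{proof}
By interpolation, $u_n\to u$ together with $k$ derivatives in $x$. By (R1) and the inverse function theorem, $F_n^1$ has $k$ bounded derivatives in $s_1$ on $P$. Write $\varphi=F_n^1$ for fixed phases, $Y=\partial_t\varphi$ and $J=[a,b]$. By (R2), in a fixed neighbourhood of the given point and for large $n$,
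\begin{equation}\label{layer}
L_2\varphi(y,s_1)=ya-\varphi(s_1,a)+\int_a^b\big(y-Y(s_1,t)\big)_+\,dt .
\end{equation}

Let $g(t)$ be the $k$-th difference of $\varphi$ in $s_1$ with step $\delta$. Then $|g|\le C\delta^k$. Since $\varphi$ is convex, $g'$ is bounded and of bounded variation. Integration by parts gives $\int_a^bg'^2\le C\delta^k$, and hence
\[
\|g'\|_{L^{j+1}}\le C\delta^{k/(j+1)} .
\]
So the continuous map $s_1\mapsto Y(s_1,\cdot)\in L^{j+1}(J)$ has $k$-th differences of order $\delta^{\alpha}$ with $\alpha>j$. By Marchaud's theorem \cite[Ch.~2]{DL}, applied to linear functionals of this map, it is of class $C^j$ with uniform bounds.

Let $\chi(y)$ be a cutoff supported in our neighbourhood, and let $\hat w(\zeta,s_1)$ be the Fourier transform of $\chi w_n$ in $y$. The function
\[
\Psi(Y)=\int\chi(y)(y-Y)_+e^{-i\zeta y}\,dy
\]
satisfies $\Psi''=\chi e^{-i\zeta Y}$. So its $l$-th derivative is $O((1+|\zeta|)^l)$ for $l\ge1$. Apply the chain rule and H\"older's inequality to \eqref{layer}, and average over $\omega_2$. This gives $|\partial_{s_1}^j\hat w|\le C(1+|\zeta|)^j$.

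On the other hand, $\Theta$-smoothness gives $|\hat w|\le C(1+|\zeta|)^{-k}$. Interpolating in $s_1$,
\[
|\partial_{s_1}^l\hat w|\le C(1+|\zeta|)^{l-k/j},\qquad l\le j-1 .
\]
Since $k/j>j+1$, Fourier inversion bounds all derivatives of $\chi w_n$ of order at most $j-1=r+1$.
\end{proof}

The lemma applies to the constant sequence, so $w$ itself is $C^{r+1}$ near $(y,s_1)$.

\begin{definition}
A slope $s\in\Delta$ is \emph{regular} if there are a subgradient $y$ of $\tau(s_1,\cdot)$ at $s_2$ and a rectangle $P$ such that {\rm(R1)} and {\rm(R2)} hold and $w_{yy}(y,s_1)>0$. The set of regular slopes is denoted by $\Reg(A)$.
\end{definition}

The set $\Reg(A)$ is open. On it $\tau$ is $C^r$, and its Hessian is positive definite by Lemma~\ref{lem adm}.

\begin{lemma}\label{lem reg}
For every $\eps>0$ there is $\delta>0$ such that $\bbE|\Delta\setminus\Reg(A)|<\eps$ for every dyadic $A$ whose orbit $A\bbZ^2$ is $\delta$-dense in $\bbT^d$.
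\end{lemma}

\begin{proof}
By \eqref{lam}, $L_2\bar\sigma$ is harmonic, with positive second derivative in $y$, off the lines $s_1\in q^{-1}\bbZ$. So off these lines $\bar\sigma$ is analytic with positive definite Hessian. By the interior estimates for harmonic functions, its derivatives there are locally Lipschitz in the phases.

We claim that (R1) holds for every $P$ avoiding these lines. If $(u_x,t)\in P$, the local slope $\partial_xL_1\bar\sigma(x,t)$ is a continuous function of $\omega_1$ whose mean lies in $(0,1-t)\setminus q^{-1}\bbZ$. It therefore takes some value in this set. For an open set of $\omega_1$, the function $L_1\bar\sigma$ then has a positive second derivative near $x$. For the other $\omega_1$ it is convex. Hence $u_{xx}>0$.

Next, \eqref{basic} shows that all $\bar\sigma^1(\cdot\,;\omega_2)$ are within $C\delta\|f\|_{C^1}$ of $\tau$. The admissible functions with a given bound form a compact set of strictly convex functions. So for a compact $K\subset\Delta$ and small $\delta$, with probability close to $1$, the maximizers in (R2) are uniformly close to $s_2$ for all $s\in K$. Then (R1) and (R2) hold for every $s\in K$ off the lines.

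It remains to discard the slopes with $w_{yy}=0$. They are critical values of the $C^1$ map $(y,s_1)\mapsto(s_1,w_y)$, and form a null set.
\end{proof}

\section{Positivity of the excess}\label{sec excess}

We keep the notation of Section~\ref{sec smooth}. Apply Lemma~\ref{lem slow}(b) to block $0$ in direction $2$, and then Lemma~\ref{lem slow}(a). A diagonal choice gives a deterministic sequence of dyadic frequencies $A_n\to A$, equal to $A$ in blocks $1$ and $2$, with the following properties.
\begin{itemize}
\item[(A1)] Almost surely $\sigma_{A_n}\to\bar\sigma$.
\item[(A2)] Every point of $\bbT^D\times\{0\}\times\{0\}$ is within $1/n$ of $A_n\bbZ^2$.
\item[(A3)] The kernel of $A_n:\bbZ^2\to\bbT^d$ is $q_n\bbZ^2$, and $q_n\to\infty$.
\end{itemize}
For (A1), first arrange convergence in probability and then pass to a subsequence. For (A3), let block $0$ be $q_n^{-1}$ times an integer matrix with an odd $2\times2$ minor, where $q_n$ is a large power of $2$.

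The next two lemmas say that the local slopes really move with the phases, and that they cannot avoid the holes of the amoeba.

Let $\Reg^*(A)$ be the set of regular $s$ such that $s_1\notin q^{-1}\bbZ$ and the maximizer in (R2) is a nonconstant function of $\omega_2$. This set is open.

\begin{lemma}\label{lem move}
Almost surely the following hold.
\begin{itemize}
\item[(a)] $\Reg(A)\setminus\Reg^*(A)$ is a null set.
\item[(b)] For all $\omega_2$ and all $s\in\Delta$ with $s_1\notin q^{-1}\bbZ$, the local slope $\partial_xL_1\bar\sigma(x,s_2)$ at $x=\partial_1\bar\sigma^1(s;\omega_2)$ is a nonconstant function of $\omega_1$.
\end{itemize}
\end{lemma}

\begin{proof}
We use \eqref{split}. In (b), a constant local slope equals its mean $s_1$. Then $X(\omega_1)=\partial_1\bar\sigma^\circ(s;\omega_1,\omega_2)-x$ for all $\omega_1$. So the $2HD$ coefficients of $X$ lie in the image of a locally Lipschitz map of the $D+2$ variables $(s,\omega_2)$, and this map is independent of $X$. This has probability zero.

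In (a), put $\varphi=\bar\sigma^1+X's_2$, which is independent of $X'$. For almost every $s$, the function $\varphi(\cdot\,;\omega_2)$ is differentiable at $s$ for almost every $\omega_2$. If the maximizer is constant, it equals $s_2$, and $X'(\omega_2)=\partial_2\varphi(s;\omega_2)-y$ for almost every $\omega_2$. This determines $X'$. It therefore has probability zero, and Fubini's theorem gives (a).
\end{proof}

Fix $\gamma\in\bbR^D$ with rationally independent coordinates.

\begin{lemma}\label{lem open}
Almost surely, for all $n$, $\omega_0$ and $\omega_2$, there are at most $2D$ values $\theta\in\bbR$ for which the weights with frequency $A_n$ and phase $(\omega_0,\theta\gamma,\omega_2)$ have a singular spectral curve.
\end{lemma}

\begin{proof}
Take $K=2D+1$ distinct values of $\theta$. By (A3) and the choice of $\gamma$, the corresponding orbits in $\bbT^d$ consist of $Kq_n^2$ distinct points. All $c_n$ are positive, so the values of $f$ at these points form a nondegenerate Gaussian vector. This vector is a $C^1$ function of $K+2D$ parameters. By (P3), the bad set for it has codimension at least $2K$.

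Restrict to compact pieces of the parameter space and of the bad set, and to a bound on $\|f\|_{C^1}$. Cover the parameters by $O(\delta^{-K-2D})$ balls of radius $\delta$. Each ball contains a bad parameter with probability $O(\delta^{2K})$. Since $2K>K+2D$, the total probability tends to zero with $\delta$.
\end{proof}

Now put
\[
\tau_n'=\Lambda_1^0\Lambda_2^2\Lambda_1^1\sigma_{A_n}.
\]
This is the function $\tau$ of the frequency $A_n$, after the blocks are relabelled cyclically and the two lattice directions are exchanged. Let $\Reg'(A_n)$ be the corresponding regular set.

\begin{proposition}\label{prop step}
Let $S\subset\Delta$ be a closed square and $\eps>0$. With probability tending to $1$ as $n\to\infty$, both of the following hold.
\begin{itemize}
\item[(a)] If $S\subset\Reg(A)$, then $S\subset\Reg'(A_n)$ and $\|\tau_n'-\tau\|_{C^r(S)}<\eps$.
\item[(b)] If $S\subset\Reg^*(A)$, then $\det D^2\tau_n'>\pi^2$ on $S$.
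\end{itemize}
\end{proposition}

\begin{proof}
Put $F_n=\sigma_{A_n}$. By Proposition~\ref{prop tight} it suffices to fix $\Theta$ and to prove the following for almost every $f$: the conclusions hold for all large $n$ for which $F_n$ is $\Theta$-smooth. We consider only such $n$.

(a) By Lemma~\ref{lem mixed} and the condition $w_{yy}>0$, we have $F_n^2\to\tau$ in $C^r$ near $S$, uniformly in $\omega_0$. Since $D^2\tau$ is positive definite, $L_1F_n^2\to L_1\tau$ in $C^r$ near the corresponding points. Averaging over $\omega_0$ and transforming back, we get $\tau_n'\to\tau$ in $C^r(S)$.

In the definition of $\Reg'(A_n)$, the role of $\bar\sigma^1$ is played by $F_n^2$. These functions are $C^2$-close to $\tau$ near $S$. So all three conditions of regularity hold at each $s\in S$, with a small square around $s$ as the rectangle.

(b) By \eqref{excess} and \eqref{lam}, it suffices to prove $\det D^2F_n^2>\pi^2$ near $S$ for every $\omega_0$. Equivalently, we must show $\cE w_n>0$. We work near the point $(y,s_1)$ that corresponds to a given $s\in S$, and we shrink its rectangle $P=I\times J$ so that it avoids the lines $s_1\in q^{-1}\bbZ$.

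By Lemma~\ref{lem move}, compactness and (A1), there is $c>0$ such that the following hold for large $n$, all $\omega_0$, and all $(y,s_1)$ in a fixed neighbourhood of this point.
\begin{itemize}
\item[(i)] For all $t\in J$ and all $\omega_2$, the local slope $\partial_xL_1F_n(x,t)$ at $x=\partial_1F_n^1(s_1,t)$ oscillates by at least $c$ as a function of $\omega_1$.
\item[(ii)] The maximizer of $t\mapsto yt-F_n^1(s_1,t)$ lies in $J$ and oscillates by at least $c$ as a function of $\omega_2$.
\end{itemize}
Fix $\omega_0$ and $(y,s_1)$. For large $n$ we can choose $p_2\in q_n^{-1}\bbZ$ strictly between two values of the maximizer in (ii).

\smallskip
\emph{Step 1: $F_n^1$ has a crease along $s_2=p_2$.} The subdifferential of $F_n^1(s_1,\cdot)$ at $p_2$ is the interval $[Y^-,Y^+]$ with
\[
Y^\pm=\int y^\pm(x;\omega)\,d\omega_1,\qquad x=\partial_1F_n^1(s_1,p_2),
\]
where $y^\pm$ are as in (P4). So $Y^\pm$ are continuous in $(s_1,\omega_2)$. We claim that $Y^-<Y^+$ for every $\omega_2$.

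Let $\omega_1=\theta\gamma$ run along the dense line. By (i), for large $n$ the local slope at $(x,p_2)$ passes from one side to the other of at least $2D+1$ values $p_1\in q_n^{-1}\bbZ$. Put $p=(p_1,p_2)$. The local slope is less than $p_1$ exactly when $x$ lies to the left of the projection of $O_p$, and greater exactly when $x$ lies to the right. By (P4), $x$ is the midpoint of this projection for some $\theta$.

Different $p_1$ give different $\theta$. By Lemma~\ref{lem open}, the spectral curve is nonsingular for one of them. Then $O_p$ has interior points, so $y^-<y^+$ at this phase, and by continuity on an open set of phases. This proves the claim.

\smallskip
\emph{Step 2: the crease produces excess.} By the choice of $p_2$, we have $y<Y^-$ for some $\omega_2$ and $y>Y^+$ for another. So $y$ is the midpoint of $[Y^-,Y^+]$ for some $\omega_2$. By Step 1 and continuity, $Y^-<y<Y^+$ on a neighbourhood of this triple $(y,s_1,\omega_2)$. On this neighbourhood
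\[
L_2F_n^1(y,s_1)=yp_2-F_n^1(s_1,p_2),
\]
and therefore
\[
\cE L_2F_n^1=\partial_1^2F_n^1(s_1,p_2)=1/\partial_x^2u_n .
\]
The last expression is bounded below by a positive constant. For all other $\omega_2$ the excess is nonnegative, by Lemma~\ref{lem adm}. Averaging over $\omega_2$, we conclude that the continuous function $\cE w_n$ is positive at $(y,s_1)$.
\end{proof}

\section{Construction of the frequency}\label{sec construction}

\begin{proof}[Proof of Theorem~\ref{th main}]
Start from any dyadic frequency $A^{(1)}$. Given $A^{(m)}$, let $A^{(m+1)}$ be a sufficiently late term of the sequence from Section~\ref{sec excess}. Then relabel the blocks cyclically and exchange the two directions. Write $\tau_m$, $\Reg_m$ and $\Reg_m^*$ for the objects attached to $A^{(m)}$, and put $e_m=\det D^2\tau_m-\pi^2$ on $\Reg_m$.

We take the steps so small that $A^{(m)}$ converges to a frequency $A$ as close to $A^{(1)}$ as we wish. The approximation in (A2) can be achieved with finitely many $z\in\bbZ^2$, so it survives small later steps up to a factor $2$. Each block is treated in every third step. Hence the orbits $A^{(m)}\bbZ^2$ are $\delta_m$-dense with $\delta_m\to0$, and $A$ is minimal. By Lemma~\ref{lem slow}(a), $\sigma_{A^{(m)}}\to\sigma_A$, and therefore
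\begin{equation}\label{limit}
\tau_m\to\sigma_A .
\end{equation}
By Lemmas~\ref{lem reg} and~\ref{lem move}, $\bbE|\Delta\setminus\Reg_m^*|\to0$.

Enumerate the closed dyadic squares in $\Delta$ as $S_1,S_2,\dots$. Before choosing $A^{(m+1)}$, choose $N_m>N_{m-1}$ as follows. Let $U_m$ be the union of the interiors of those $S_l\subset\Reg_m^*$ with $l\le N_m$. We require $\bbE|\Reg_m^*\setminus U_m|\le2^{-m}$.

By Proposition~\ref{prop step}, we can then choose $A^{(m+1)}$ so that, with probability at least $1-2^{-m}$, the following hold for all $l\le N_m$.
\begin{itemize}
\item If $S_l\subset\Reg_m$, then $S_l\subset\Reg_{m+1}$ and $\|\tau_{m+1}-\tau_m\|_{C^r(S_l)}\le2^{-m}$.
\item If $S_l\subset\Reg_m$ and $e_m>0$ on $S_l$, then $e_{m+1}\ge(1-2^{-m})e_m$ on $S_l$.
\item If $S_l\subset\Reg_m^*$, then $e_{m+1}>0$ on $S_l$.
\end{itemize}
All these choices are deterministic.

By the Borel--Cantelli lemma, almost surely the three statements hold for all $m$ from some $m_0$ on. Let $m\ge m_0$, and let $S_l$ be one of the squares that form $U_m$. This square is regular at all later stages. The functions $\tau_{m'}$ converge on it in $C^r$, and by \eqref{limit} their limit is $\sigma_A$. Moreover, on $S_l$,
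\[
\det D^2\sigma_A-\pi^2\ge e_{m+1}\prod_{m'>m}(1-2^{-m'})>0 .
\]
Thus $\sigma_A$ is $C^r$ with $\det D^2\sigma_A>\pi^2$ on the open set $\bigcup_{m\ge m_0}U_m$. Since $\bbE|\Delta\setminus U_m|\to0$, this set has full measure almost surely. The dyadic frequencies are dense, and so are the frequencies $A$ obtained in this way.
\end{proof}

\end{document}
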